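# Strong unique continuation on pseudoconcave CR manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a connected abstract CR manifold of hypersurface type with indefinite Levi form, a CR function that vanishes to infinite order at one point vanishes identically. No embeddability, analyticity or nondegeneracy is assumed. In every CR codimension $k\ge3$ the corresponding statement is false, even for formally integrable structures all of whose scalar Levi forms are indefinite.

## 1. Introduction

All manifolds and structures are $C^\infty$. An *almost CR manifold of type* $(n,k)$ is a manifold $M$ of dimension $2n+k$ with a rank $n$ subbundle $T^{1,0}M\subset\mathbb CTM$ that meets its conjugate $T^{0,1}M$ only in zero. We write $\mathbb CHM=T^{1,0}M\oplus T^{0,1}M$. If $T^{0,1}M$ is involutive, $M$ is a *CR manifold*.

We call $M$ *pseudoconcave at* $x$ if, for every nonzero real covector $\xi$ annihilating $H_xM$, the Levi form $L\mapsto i\xi([L,\bar L])$ has a positive and a negative eigenvalue. A function is *flat* at a point if it vanishes there to infinite order.

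How far do CR functions on an abstract pseudoconcave manifold behave like holomorphic functions? They are smooth and obey the maximum modulus principle. We ask whether they are determined by their Taylor series at one point.

### Previous results

- *Weak* unique continuation, from open sets, was proved for pseudoconcave manifolds by De Carli and Nacinovich [DN]. Hill and Nacinovich extended it to essentially and weakly pseudoconcave almost CR manifolds [HN1, HN2]. It can fail in the strictly pseudoconvex case [R].
- The paper [HN2] ends by noting that *strong* unique continuation holds when $k=0$, by ellipticity.
- On *locally embeddable* pseudoconcave manifolds, strong unique continuation follows from holomorphic extension. See [BP], and [AHNP, NP1] for weaker concavity hypotheses. Local embeddability can fail for indefinite Levi forms, already when $k=1$ [JT].
- Without embeddability, the best result I know is due to Nacinovich and Porten [NP2, §2]. If all CR distributions are smooth, then strong unique continuation holds at *generic* points, where certain ranks attached to the differentials of CR germs are locally constant. They suggest that unique continuation should be even more likely to hold for nonembeddable structures.

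CR functions on pseudoconcave manifolds solve a subelliptic second order equation, but this does not decide the question. Unique continuation fails for sub-Laplacians with smooth potentials [B].

### Results

Let $L_1,\dots,L_n$ be a local frame of $T^{1,0}M$.

**Theorem A.** *Let $M$ be an almost CR manifold of type $(n,1)$ that is pseudoconcave at $x_0$.*

1. *A smooth CR function that is flat at $x_0$ vanishes near $x_0$.*
2. *Suppose that $[\bar L_j,\bar L_l](x_0)\in\mathbb CH_{x_0}M$ for all $j,l$, as is the case on a CR manifold. Then the same conclusion holds for every smooth $\mathbb C^m$-valued solution of*
$$\bar L_ju=A_ju,\qquad j=1,\dots,n,\tag{1}$$
*where the $A_j$ are arbitrary smooth matrices. In particular it holds for CR sections of CR vector bundles.*

If $M$ is connected and pseudoconcave everywhere, the set of flat points is therefore open and closed, so $u\equiv0$. More generally, let $M$ be weakly pseudoconcave of type $(n,1)$ in the sense of [HN2]. By Theorem A and [HN2, Proposition 1.2 and Theorem 4.1], a CR function that is flat at a point with nonzero Levi form vanishes on the Sussmann leaf of that point.

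**Theorem B.** *For every $k\ge3$ there is a connected CR manifold of CR codimension $k$, pseudoconcave at every point, with a smooth CR function that is flat along a nonempty submanifold and vanishes on no nonempty open set.*

Thus strong unique continuation holds on all pseudoconcave CR manifolds of codimension $k\le1$, and fails for each $k\ge3$. In particular, the genericity assumption in [NP2] cannot be dropped. The case $k=2$ is not settled here.

### Methods

Theorem A comes from two incompatible estimates. Section 3 shows that a flat solution is $O(e^{-c\log^2(1/\rho)})$ at distance $\rho$ from $x_0$. Section 4 shows that a nonzero germ cannot decay this fast. It uses a pointwise version of the degenerate elliptic operators of [HN2, NP2], and a new weight of size $\log^\beta(1/\rho)$ with $\beta<2$.

For Theorem B we first glue exponentials, in the spirit of Cohen's counterexample (see [R]). This gives a flat solution of a nonintegrable system. The main step is to make the system integrable while keeping the solution. As in Nash's embedding theorem, we first perturb the system so that the linearized problem becomes solvable. The perturbation is built from the wave packets behind Lewy–Hörmander nonsolvability; compare [JT].

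## 2. Coordinates in hypersurface type

Suppose first that the bracket condition in Theorem A(2) fails. A CR function $u$ is annihilated by every $[\bar L_j,\bar L_l]$. Hence, near $x_0$, it is annihilated by a field $T+\sum a_jL_j$ with $T$ real and transverse to $HM$. The real field $T'=T+\sum(a_jL_j+\bar a_j\bar L_j)$ also annihilates $u$. So
$$\Big(T'^2+\sum L_j\bar L_j\Big)u=0.$$
This operator is elliptic with real principal part, and Aronszajn's theorem [A] gives part 1. It therefore suffices to prove part 2.

Choose the frame, and coordinates $(z,t)\in\mathbb C^n\times\mathbb R$ centred at $x_0$, so that at the origin
$$L_j=\partial_{z_j},\qquad [L_j,\bar L_l]\,t=-2i\epsilon_j\delta_{jl},\qquad \epsilon_j\in\{1,-1,0\}.$$
Split $z=(z_+,z_-,z'')$ according to these three values, and put $z'=(z_+,z_-)\in\mathbb C^{n'}$. Both $z_+$ and $z_-$ occur. Set
$$H(v,z)=\sum\epsilon_jv_j\bar z_j,\qquad Z_j=\partial_{z_j}+i\epsilon_j\bar z_j\partial_t,\qquad w=t+iH(z,z),$$
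$$\rho=(|z|^2+|w|)^{1/2},\qquad \delta_r(z,t)=(rz,r^2t).$$
Then $\bar Z_jw=0$ and $\sum v_jZ_jw=2iH(v,z)$.

Give $z,\bar z$ weight $1$ and $t$ weight $2$. Let $O_d$ denote the smooth functions whose Taylor series contain only terms of weight at least $d$.

Let $\ell_j$ be the part of $(L_j-Z_j)t$ that is linear in $(z,\bar z)$. At the origin, the brackets of the $L_j,\bar L_j$ have the same $t$-components as those of the $Z_j,\bar Z_j$. This says that the real form $\sum(\ell_jdz_j+\bar\ell_jd\bar z_j)$ is closed. After subtracting its quadratic primitive from $t$, we have
$$L_j=Z_j+E_j,\qquad E_jz,\ E_j\bar z\in O_1,\qquad E_jt,\ E_jw,\ E_j\bar w\in O_2.\tag{2}$$

In Sections 3 and 4, $u$ solves (1) and $N(r)=\sup_{\rho\le r}|u|$.

## 3. Flat solutions decay at a definite rate

**Lemma 1.** *There is a polydisc $\mathbb D\subset\mathbb C^{2n+1}$, centred at $0$ in the complexification of the real coordinates, with the following property. For all small $r$ there is a holomorphic map $h:\mathbb D\to\mathbb C^m$ with*
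$$|h|\le CN(r)\ \text{ on }\mathbb D,\qquad |u\circ\delta_r-h|\le CrN(r)\ \text{ on }\mathbb D\cap\mathbb R^{2n+1}.$$

*Proof.* The function $u_r=u\circ\delta_r$ solves a rescaled system $\bar L_j^ru_r=A_j^ru_r$. By (2), $L_j^r-Z_j$ and $A^r_j$ are $O(r)$, with all derivatives, on $\{\rho\le1\}$.

These systems are uniformly subelliptic. Indeed, since $H$ is indefinite, there are positive functions $c_j^r$, uniformly bounded below and bounded in $C^\infty$, such that $\sum c_j^r[L_j^r,\bar L_j^r]$ lies in the span of the $L_j^r,\bar L_j^r$. Integration by parts gives, in $L^2$ norms,
$$\sum\|L_j^rf\|\le C\Big(\sum\|\bar L_j^rf\|+\|f\|\Big),\qquad f\in C_c^\infty(\{\rho<1\}).$$
The fields $L^r_j,\bar L^r_j$ and their first brackets span, uniformly in $r$. So the right side also controls $\|f\|_{H^{1/2}}$.

The constants in the resulting interior estimates [KN] depend only on this constant and on bounds for derivatives of the coefficients. Hence $|\nabla u_r|\le CN(r)$ on $\{\rho\le1/2\}$, and so
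$$|\bar Z_ju_r|\le CrN(r)\quad\text{on }\{\rho\le1/2\}.\tag{3}$$

After conjugating the variables $z_-$, the operator $-\sum_{j\le n'}Z_j\bar Z_j$ is the Folland–Stein operator $\mathcal L_\alpha$ on the Heisenberg group with coordinates $x=(z',t)$. Here $|\alpha|=|\sum\epsilon_j|<n'$. By [FS, §§6–7], it has a homogeneous fundamental solution that is real analytic off the origin. One integration by parts gives
$$f(x)=\sum_{j\le n'}\int K_j(x,y)\,\bar Z_jf(y)\,dy,\qquad f\in C_c^\infty.$$
The kernels $K_j$ are real analytic off the diagonal and locally uniformly integrable in $y$.

Apply this to $\chi u_r(\cdot,z'')$, where $\chi$ has small support and equals $1$ near $0$. By (3), for $(x,z'')$ near $0$,
$$u_r(x,z'')=\sum_{j\le n'}\int K_j(x,y)\,\bar Z_j\chi(y)\,u_r(y,z'')\,dy+O(rN(r)).$$
If $n'<n$, replace $u_r(y,z'')$ by its Bochner–Martinelli integral over a small fixed sphere in the variable $z''$. Since $\bar Z_j=\partial_{\bar z_j}$ for $j>n'$, the error is again $O(rN(r))$.

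The kernels in the remaining integral extend holomorphically and boundedly in $(x,z'')$ to a fixed polydisc. That integral defines $h$. ∎

**Proposition 2.** *If $u$ is flat at $0$, then $N(r)\le e^{-c\log^2(1/r)}$ for some $c>0$ and all small $r$.*

*Proof.* Put $N_l=N(e^{-l})$ and $\mathbb D_l=\delta_{e^{-l}}\mathbb D$. For large integers $l$, Lemma 1 gives holomorphic maps $h_l$ on $\mathbb D_l$ with $|h_l|\le CN_l$, and with $|u-h_l|\le Ce^{-l}N_l$ at real points.

The difference $h_{l+1}-h_l$ is $O(N_l)$ on $\mathbb D_{l+1}$ and $O(e^{-l}N_l)$ at its real points. Apply the two-constants theorem in each variable in turn. It gives a fixed $\vartheta\in(0,1)$ such that the difference is $O(e^{-\vartheta l}N_l)$ on $\mathbb D_{l+2}$.

Write $h_l=\sum_dh_{l,d}$, where $h_{l,d}$ is a weighted homogeneous polynomial of degree $d$. Let $\|\cdot\|$ be the supremum norm on $\mathbb D$. Cauchy's estimates give
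$$\|h_{l,d}\|\le Ce^{dl}N_l,\qquad \|h_{l+1,d}-h_{l,d}\|\le Ce^{d(l+2)-\vartheta l}N_l.$$
By flatness, $h_{l,d}\to0$ as $l\to\infty$ for each $d$.

Fix $\tau\in\mathbb N+\frac12$ and a large integer $l_0$. By flatness again,
$$S=\sup_{l\ge l_0}e^{\tau l}N_l<\infty.$$
For $d<\tau$, sum the differences from $l$ to $\infty$. For $d>\tau$, sum them from $l_0$ to $l$. Since $|d-\tau|\ge\frac12$, both cases give
$$\|h_{l,d}\|\le Ce^{d(l+2)-\tau l}\big(e^{\tau l_0}+e^{-\vartheta l_0}S\big),\qquad l\ge l_0,$$
with $C$ independent of $d,l,l_0,\tau$.

Choose an integer $l_1\ge3$ with $\{\rho\le e^{-l_1}\}\subset\mathbb D_3$. Sum over $d$ on $\mathbb D_{l+3}$ and add the error $u-h_l$. This gives
$$N_{l+l_1}\le Ce^{-\tau l}\big(e^{\tau l_0}+e^{-\vartheta l_0}S\big),\qquad l\ge l_0.$$
For $l_0\le l<l_0+l_1$ we use $N_l\le C$. Altogether,
$$S\le Ce^{\tau l_1}\big(e^{\tau l_0}+e^{-\vartheta l_0}S\big).$$

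Take $l_0=\lceil C_1\tau\rceil$ with $C_1$ large. The last term is absorbed, and $S\le e^{C_2\tau^2}$. Thus $N_l\le e^{C_2\tau^2-\tau l}$ whenever $l\ge\lceil C_1\tau\rceil$. For large $l$, choose $\tau$ within $1$ of a small fixed multiple of $l$. Then $N_l\le e^{-cl^2}$. ∎

## 4. The weight, and the proof of Theorem A

For a constant vector $v\in\mathbb C^n$, put $L_v=\sum v_jL_j$. At a point $x$, write
$$[L_v,\bar L_v]=-2i\,h_x(v)\,\partial_t+B-\bar B,\qquad B\in T_x^{1,0}M.$$
Here $|B|\le C|v|^2$ and $h_x(v)=H(v,v)+O(\rho|v|^2)$. When $h_x(v)=0$, define
$$P_vf=(L_v\bar L_v+\bar B)f(x)=(\bar L_vL_v+B)f(x).$$
This functional is real. If a real $C^2$ function $f$ has a local maximum at $x$, then $P_vf\le0$.

**Lemma 3.** *If $h_x(v)=0$ and $u(x)\ne0$, then $P_v\log|u|\ge-C|v|^2$.*

*Proof.* Define a unitary connection by
$$\nabla_{\bar L_j}=\bar L_j-A_j,\qquad \nabla_{L_j}=L_j+A_j^*,\qquad \nabla_{\partial_t}=\partial_t.$$
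Write $L=L_v$. Since $\nabla u$ vanishes on $T^{0,1}M$, the curvature identity gives
$$\nabla_{\bar L}\nabla_Lu=-\nabla_Bu+O(|v|^2|u|)\quad\text{at }x.$$
Also $L|u|^2=\langle\nabla_Lu,u\rangle$. Hence $P_v|u|^2=|\nabla_Lu|^2+O(|v|^2|u|^2)$, and
$$P_v\log|u|^2=\frac{|\nabla_Lu|^2}{|u|^2}-\frac{|\langle\nabla_Lu,u\rangle|^2}{|u|^4}+O(|v|^2)\ge-C|v|^2.\qquad∎$$

Put $R=\log(1/\rho)$.

**Proposition 4.** *On a punctured neighbourhood of $0$ there is a continuous function $\Psi\asymp R^2$ with the following property. For each point $x$ there are a $C^2$ function $\Psi_x\le\Psi$ near $x$, with $\Psi_x(x)=\Psi(x)$, and a vector $\tilde v$ such that, at $x$,*
$$h_x(\tilde v)=0,\qquad|\tilde v|\le C\rho,\qquad P_{\tilde v}\Psi_x\ge c,\qquad|L_{\tilde v}\Psi_x|\le CR.$$
*The constants $c,C>0$ do not depend on $x$.*

*Proof.* **Step 1: definition of $\Psi$.** We define $\Psi$ as a function of $(z,w)\in\mathbb C^{n+1}$. Put
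$$a=\log\frac1{|w|},\qquad b=\log\frac1{|z|},\qquad\theta=\arg w,\qquad\sigma=\frac{|z'|^2}{|w|}.$$
Let $p=2.01$, $q=2.95$ and $\kappa=q/(q-p)$. Consider the quadratic form
$$F_0=a^2-\kappa(a-pb)^2=pq\,b^2-(\kappa-1)(qb-a)^2,$$
and set
$$F=\begin{cases}a^2,&a<pb\quad\text{(region I)},\\ F_0,&pb\le a\le qb\quad\text{(region II)},\\ pq\,b^2,&a>qb\quad\text{(region III)}.\end{cases}$$
Points with $z=0$ belong to I, and points with $w=0$ belong to III. The function $F$ is continuous, $F\ge F_0$, and $F\asymp R^2$.

Let $\theta_0\in(-\frac\pi2,\frac\pi2]$ be congruent to $\theta$ modulo $\pi$. Put
$$\mu=\tfrac12\big(1+i\tan(\theta_0/2)\big),\qquad f(\theta)=\kappa|1-p\mu|^2.$$
The function $f$ is continuous and $\pi$-periodic. Its mean is
$$f_0=\kappa\Big[\Big(\frac p2-1\Big)^2+\frac{p^2}4\Big(\frac4\pi-1\Big)\Big]=0.866\ldots<1.\tag{4}$$
Let $g$ be a $\pi$-periodic $C^2$ function with $g''=2(f-f_0)$.

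Choose a smooth $\omega$ with $\omega(s)=s$ for $s\le1$ and $\omega$ constant for $s\ge2$. Choose a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ on $(-\infty,2.96]$ and supported in $(-\infty,2.99)$. For a small $\varepsilon_0>0$, define
$$\Psi=F+\chi(a/b)\big(g(\theta)+\varepsilon_0\,\omega(\sigma)\big).$$
For $x$ in I or III, let $\Psi_x=\Psi$. For $x$ in II, obtain $\Psi_x$ by replacing $F$ with $F_0$.

**Step 2: the computation for the model.** Fix $x$, so that $\operatorname{Im}w=H(z,z)$. Let
$$e=2^{-1/2}\big(z_+/|z_+|,\,-z_-/|z_-|,\,0\big),$$
using any unit vector in place of an undefined quotient. Then $|e|=1$ and $H(e,e)=0$. The number $\gamma=H(e,z)$ is real, and $|z'|/\sqrt2\le\gamma\le|z'|$.

We shall choose $v=\nu z+\xi e$ and $\lambda\in\mathbb C$ so that
$$H(v,v)=0,\qquad 2iH(v,z)=\lambda w,\qquad|\nu|,|\lambda|\le1,\qquad|\xi|\le|w|^{1/2},\tag{5}$$
$$|z'|\le2\big(|v'|+|w|^{1/2}\big).\tag{6}$$

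Let $\partial$ denote $\partial/\partial\zeta$ at $\zeta=0$ along the complex line $\zeta\mapsto(z+\zeta v,(1+\lambda\zeta)w)$. We first record three consequences of (5).

- If $w\neq0$, then $a$ and $\theta$ are harmonic along this line, with $\partial a=-\lambda/2$ and $\partial\theta=\lambda/(2i)$.
- In II and III we have $|z|\asymp\rho$ and $|\xi|/|z|\le|z|^{0.005}$. Hence
$$\partial b=-\nu/2+O(\rho^{0.005}),\qquad\partial\bar\partial b=O(\rho^{0.005}).$$
- If $w\ne0$, then $\sigma=|y|^2$ along the line, where $y=z'/w^{1/2}$ is holomorphic and
$$\partial y=w^{-1/2}\big(\xi e+(\nu-\lambda/2)z'\big).\tag{7}$$
This is bounded when $\sigma\le2$. So $\partial\omega(\sigma)$ and $\partial\bar\partial\omega(\sigma)$ are always bounded.

*Regions I and II.* The definition of $\mu$ gives $\operatorname{Im}(\bar\mu w)=|\mu|^2\operatorname{Im}w$. Consequently $|w-2i\mu\operatorname{Im}w|=|w|$. Take
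$$\lambda=\min\Big(1,\frac{2\gamma}{|w|^{1/2}}\Big),\qquad\nu=\lambda\mu,\qquad\xi=\frac{\lambda\,(w-2i\mu\operatorname{Im}w)}{2i\gamma},$$
with $\xi=|w|^{1/2}$ if $z'=0$. Then
$$H(v,v)=\lambda^2\big(\operatorname{Im}(\bar\mu w)-|\mu|^2\operatorname{Im}w\big)=0,$$
and the rest of (5) is immediate.

If $\lambda=1$, then $|\nu|\ge\frac12$, which gives (6). If $\lambda<1$, then $2\sigma\le\lambda^2<1$, which also gives (6).

When $\lambda<1$ we also have $|\xi|=|w|^{1/2}$, and $\omega(\sigma)=\sigma$ near $x$. So (7) yields
$$\partial\bar\partial\omega(\sigma)\ge1-C\lambda^2.$$
For $\lambda=1$ this inequality holds by boundedness.

In region II, uniformly as $\rho\to0$,
$$\partial\bar\partial(F_0+g)=\frac{\lambda^2}2\big(1-\kappa|1-p\mu|^2\big)+\frac{\lambda^2}4g''+o(1)=\frac{\lambda^2}2(1-f_0)+o(1).$$
In region I,
$$\partial\bar\partial(a^2+g)=\frac{\lambda^2}2(1+f-f_0)\ge\frac{\lambda^2}2(1-f_0).$$
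By (4), if $\varepsilon_0$ and then $\rho$ are small, we get $\partial\bar\partial\Psi_x\ge\varepsilon_0/2$ in both regions.

*Region III.* Take $\nu=1$ and $\xi=-\operatorname{Im}w/(2\gamma)$, with $\xi=0$ if $z'=0$. Then $H(v,v)=0$ and $2iH(v,z)=i\operatorname{Im}w$. Since $|\operatorname{Im}w|\le|z'|^2$, conditions (5) and (6) hold.

Derivatives of $\chi(a/b)$ along the line are $O(1/R)$, and $g''\ge-2$. Therefore, for small $\varepsilon_0$ and $\rho$,
$$\partial\bar\partial\Psi_x\ge\frac{pq}2-\frac12-C\varepsilon_0-o(1)\ge1.$$

**Step 3: passage to the given structure.** We have $|v|\le2\rho$ and $|v_+|=|v_-|=|v'|/\sqrt2$. Lengthening $v_+$ or $v_-$ by $d\in[0,\rho]$ changes $H(v,v)$ by $\pm(\sqrt2\,d|v'|+d^2)$, respectively. If $v'=0$, we lengthen in any direction.

On all these vectors, $h_x$ differs from $H$ by $O(\rho^3)$. The intermediate value theorem therefore gives $\tilde v$ with
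$$h_x(\tilde v)=0,\qquad d\,(|v'|+d)\le C\rho^3,\qquad d=|\tilde v-v|.$$
By (6), $d|z'|\le C(\rho^3+\rho^{3/2}|w|^{1/2})$. Write $L=L_{\tilde v}$ and $P=P_{\tilde v}$. From (2) we obtain, at $x$,
$$\begin{aligned}Lz&=v+O(\rho^{3/2}),&\qquad\bar Lz,\ Pz&=O(\rho^2),\\ Lw&=\lambda w+O(\rho^3+\rho^{3/2}|w|^{1/2}),&\qquad\bar Lw,\ Pw&=O(\rho^3).\end{aligned}\tag{8}$$

If $a>2.99\,b$, then $\Psi_x=pq\,b^2$ near $x$. In this case (8) gives $P\Psi_x=\partial\bar\partial\Psi_x+O(R\rho^{1/2})$ and $L\Psi_x=O(R)$.

If $a\le2.99\,b$, then $\delta:=(\rho^3/|w|)^{1/2}=O(\rho^{0.005})$. The errors in the first line of (8) are $O(\delta|w|^{1/2})$, and those in the second are $O(\delta|w|)$. Let $\varphi$ be one of $a$, $\theta$, $\omega(\sigma)$ or, in regions II and III, $b$. The chain rule gives
$$L\varphi=\partial\varphi+O(\delta)=O(1),\qquad P\varphi=\partial\bar\partial\varphi+O(\delta).$$
For $\omega(\sigma)$, only the range $\sigma\le2$ matters, and there $|z'|+|v'|\le C|w|^{1/2}$.

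As a function of these quantities, $\Psi_x$ has first derivatives $O(R)$ and second derivatives $O(1)$. Hence $L\Psi_x=O(R)$ and $P\Psi_x=\partial\bar\partial\Psi_x+O(R\delta)$.

In both cases $P\Psi_x\ge\varepsilon_0/4$ for small $\rho$. ∎

**Proof of Theorem A.** Let $\psi=\Psi^{1-\eta}$, with $\eta>0$ small. In the notation of Proposition 4,
$$P_{\tilde v}\Psi_x^{1-\eta}=(1-\eta)\Psi^{-\eta}\Big(P_{\tilde v}\Psi_x-\eta\frac{|L_{\tilde v}\Psi_x|^2}{\Psi}\Big)\ge c'R^{-2\eta}.$$
By Lemma 3, $P_{\tilde v}\log|u|\ge-C\rho^2$ wherever $u\ne0$. So there is $r_1>0$ such that, for every $\tau\ge1$, the function $|u|e^{\tau\psi}$ has no positive local maximum in $\{0<\rho<r_1\}$.

Suppose $u$ is flat at $0$. Since $\psi=O(R^{2-2\eta})$, Proposition 2 shows that $|u|e^{\tau\psi}\to0$ at the origin. Hence
$$|u|e^{\tau\psi}\le N(r_1)\exp\Big(\tau\max_{\rho=r_1}\psi\Big)\quad\text{on }\{0<\rho\le r_1\}.$$
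Let $\tau\to\infty$. Then $u=0$ wherever $\psi>\max_{\rho=r_1}\psi$, and this set contains a punctured neighbourhood of $0$. ∎

## 5. A flat approximate solution in codimension three

The notation now starts afresh. Let $H=(H_1,H_2,H_3)$ be the Hermitian forms on $\mathbb C^2$ given by
$$H_1(z,z)=|z_1|^2-|z_2|^2,\qquad H_2(z,z)+iH_3(z,z)=2z_1\bar z_2.$$
They form a basis of the trace-free Hermitian forms. Every nonzero real combination of them has signature $(1,1)$.

Let $G=\mathbb C^2\times\mathbb R^3$, with product and dilations
$$(z,t)(z',t')=\big(z+z',\,t+t'+2\operatorname{Im}H(z,z')\big),\qquad\delta_s(z,t)=(sz,s^2t).$$
The left-invariant fields $Z_j=\partial_{z_j}+i\sum_aH_a(e_j,z)\partial_{t_a}$, $j=1,2$, define a pseudoconcave CR structure of type $(2,3)$. They satisfy
$$[\bar Z_1,\bar Z_2]=0,\qquad[Z_1,\bar Z_1]+[Z_2,\bar Z_2]=0.$$
The functions $z_j$ and $w_a=t_a+iH_a(z,z)$ are CR.

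Put $r=|z|$ and $\Sigma=\{z=0\}$. Let $X^I$ denote a product of $|I|$ fields among $Z_j,\bar Z_j$. A smooth function $f$ on $\{0<r<1\}$ is

- *moderate* if each $X^If$ is $O(r^{-C})$ for some $C$;
- *negligible* if each $X^If$ is $O(e^{-c/r})$ for some $c>0$.

The constants may depend on $I$. They must be uniform in $t$, and in the index when we speak of a family of functions. If every $X^If$ is $O(r^N)$ for all $N$, then $f$ extends smoothly across $\Sigma$ and is flat there.

**Lemma 5.** *For some $m\ge3$ there are $c>0$ and a smooth map $u:G\to\mathbb C^m$, flat along $\Sigma$, such that on $\{0<r<1\}$*
$$0<|u|\le Ce^{-1/r},\qquad|X^Iu|\le C_Ir^{-2|I|}|u|,\qquad|X^I\bar Z_ju|\le C_Ie^{-c/r}|u|.\tag{9}$$

*Proof.* The function $\phi=-1/|z|$ is strictly subharmonic on $\mathbb R^4\setminus\{0\}$. For $1\le|y|\le2$, let $p_y$ be its second order Taylor polynomial at $y$ minus $\frac18\Delta\phi(y)|z-y|^2$. Then $p_y$ is harmonic. There are constants $c_1,C_1>0$ and $0<\eta<\frac14$ such that
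$$c_1|z-y|^2\le\phi(z)-p_y(z)\le C_1|z-y|^2\qquad\text{for }|z-y|\le2\eta.$$

A real harmonic polynomial of degree at most $2$ is the real part of a holomorphic polynomial plus a trace-free Hermitian form. Hence $p_y=\operatorname{Re}h_y$, where the CR function $h_y$ is a holomorphic polynomial in $z$ plus a linear function of $w$.

Put $c_2=c_1\eta^2/4$, and choose $\eta'<\eta$ with $2C_1\eta'^2\le c_2$. Let $\{y_i\}$ be a finite $\eta'$-dense subset of $\{1\le|y|\le2\}$. Let $0\le\chi_i\le1$ be smooth, equal to $1$ on $|z-y_i|\le\eta$, and supported in $|z-y_i|<2\eta$. Define the components of $u$ by
$$u_{i,s}=\sum_{l\equiv s\ (\mathrm{mod}\ 3)}\chi_i(2^lz)\,e^{h_{i,l}},\qquad h_{i,l}=2^l\,h_{y_i}\circ\delta_{2^l},\qquad s=0,1,2.$$

The term with indices $(i,l)$ is supported in $\frac12<2^lr<\frac52$. So the terms of each sum have disjoint supports. Since $2^l\phi(2^lz)=\phi(z)$, each term has modulus at most $e^\phi$.

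Given $z\neq0$, choose $l$ and $i$ with $1\le2^lr<2$ and $|2^lz-y_i|\le\eta'$. This shows that $|u|\ge e^{\phi-c_2/r}$.

On the support of any term there are two possibilities. If $|2^lz-y_i|<\eta$, then the cutoff is locally $1$ and $|e^{h_{i,l}}|\le|u|$. Otherwise
$$|e^{h_{i,l}}|\le e^{\phi-2c_2/r}\le e^{-c_2/r}|u|.$$
Each derivative costs at most a factor $Cr^{-2}$. Only the second possibility contributes to $\bar Z_ju$. This proves (9), and flatness follows. ∎

## 6. Making the system integrable

For a pair $A=(A_1,A_2)$ of matrix functions, put
$$F(A)=[\bar Z_1+A_1,\ \bar Z_2+A_2]=\bar Z_1A_2-\bar Z_2A_1+[A_1,A_2].$$

**Proposition 6.** *Let $u$ be as in Lemma 5. On some set $U=\{r<R\}$ with $R>0$ there are smooth $m\times m$ matrices $A_1,A_2$, flat along $\Sigma$, such that*
$$(\bar Z_j+A_j)u=0\quad(j=1,2),\qquad F(A)=0.$$

*Proof.* **Step 1: the equation to be solved.** Let $\pi=I-uu^*/|u|^2$, and put
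$$A_j^0=-\frac{(\bar Z_ju)u^*}{|u|^2}+\frac{u^*\bar Z_ju}{(m-1)|u|^2}\,\pi.$$
These matrices are trace-free and negligible, and $(\bar Z_j+A_j^0)u=0$.

Over $G\setminus\Sigma$, consider the bundle of Lie algebras
$$\mathfrak g_x=\{B:\ Bu(x)=0,\ \operatorname{tr}B=0\}.$$
The map $\Pi B=B\pi-\frac{\operatorname{tr}(B\pi)}{m-1}\pi$ is a bounded, moderate projection onto $\mathfrak g$. Its first derivatives are $O(r^{-2})$.

Suppose the $A_j$ are trace-free with $(\bar Z_j+A_j)u=0$, and $B_1,B_2$ are sections of $\mathfrak g$. Then $A+B$ has the same two properties, and
$$F(A+B)=F(A)+\mathcal L_AB+[B_1,B_2],\tag{10}$$
where
$$\mathcal L_AB=\bar Z_1B_2-\bar Z_2B_1+[A_1,B_2]-[A_2,B_1].$$
Each of the three terms on the right of (10) is trace-free and annihilates $u$. So each takes values in $\mathfrak g$.

The model fibre is
$$\mathfrak g_0=\{P:Pe_1=0,\ \operatorname{tr}P=0\}\cong\mathfrak{sl}_{m-1}\ltimes\mathbb C^{m-1}.$$
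Since $m\ge3$, it is spanned by commutators. Fix a basis of the form $Y_\sigma=[P_\sigma,P'_\sigma]$, with $P_\sigma,P_\sigma'\in\mathfrak g_0$.

**Step 2: wave packets.** Let $Q(x,s)$ denote the balls of the left-invariant Carnot–Carathéodory distance, normalized so that $z$ is $1$-Lipschitz. Their volume is a constant times $s^{10}$. Put
$$\Phi=-iw_1-2|z_1|^2-\sum w_a^2,\qquad\Phi'=iw_1-2|z_2|^2-\sum w_a^2.$$
Then $\bar Z_2\Phi=0$ and $\bar Z_1\Phi'=0$. With $|x|^2=|z|^2+|t|^2$,
$$\operatorname{Re}\Phi=\operatorname{Re}\Phi'=-|x|^2+|z|^4,\qquad\Phi+\Phi'=-2|x|^2+O(|x|^3).$$

Let $0\le\chi\le1$ be a cutoff with small support, equal to $1$ near $0$. By Laplace's method, both $J_\lambda=\int\chi^2e^{\lambda(\Phi+\Phi')}$ and the integral of the absolute value of its integrand are asymptotic to $c\lambda^{-7/2}$, with $c>0$. For large $\lambda$ put
$$\alpha^\lambda=\chi e^{\lambda\Phi},\qquad\gamma^\lambda=J_\lambda^{-1}\chi e^{\lambda\Phi'}.$$
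Then
$$|\alpha^\lambda|\le1,\qquad|\gamma^\lambda|\le C\lambda^4,\qquad\int\alpha^\lambda\gamma^\lambda=1,\qquad\int|\alpha^\lambda\gamma^\lambda|\le C.\tag{11}$$
All derivatives of $\alpha^\lambda$ and $\gamma^\lambda$ grow polynomially in $\lambda$. The functions $\bar Z_2\alpha^\lambda$ and $\bar Z_1\gamma^\lambda$, and all their derivatives, are $O(e^{-c\lambda})$.

Take the support of $\chi$ so small that $Q(0,1)$ contains disjoint left translates of it, one for each $\sigma$. Denote the translated functions by $\alpha_\sigma^\lambda,\gamma_\sigma^\lambda$.

**Step 3: a preliminary perturbation.** Fix a small $R_1>0$. Choose a maximal disjoint family of balls $Q_\nu=Q(x_\nu,\mu_\nu)$ subject to
$$0<r_\nu:=r(x_\nu)<R_1,\qquad\mu_\nu=r_\nu^8.$$
The balls $3Q_\nu$ cover $\{0<r<R_1\}$, and the balls $4Q_\nu$ have bounded overlap. Choose a moderate family of functions $0\le\varphi_\nu\le1$, supported in $4Q_\nu$, whose sum is $1$ on $\{0<r<R_1\}$.

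For each $\nu$, choose a component $u_i$ of $u$ of largest modulus at $x_\nu$. By (9), $|u_i|\ge c|u|$ on $4Q_\nu$. Let $g_\nu$ be the matrix whose first column is $u/u_i$ and whose other columns are the standard basis vectors other than $e_i$. Then $\det g_\nu=\pm1$, and
$$S_\nu(x)P=g_\nu(x)\,P\,g_\nu(x)^{-1}$$
is a Lie algebra isomorphism $\mathfrak g_0\to\mathfrak g_x$. By (9), the matrices $g_\nu^{\pm1}$ are bounded and moderate on $4Q_\nu$, with first derivatives $O(r^{-2})$. Moreover $\bar Z_jS_\nu$ is negligible.

Transplant the wave packets to $Q_\nu$ by setting
$$\alpha_{\nu\sigma}(x)=\alpha_\sigma^{1/r_\nu}\big(\delta_{1/\mu_\nu}(x_\nu^{-1}x)\big),$$
and likewise for $\gamma_{\nu\sigma}$. Packets with different pairs $(\nu,\sigma)$ have disjoint supports. They are moderate, and $\bar Z_2\alpha_{\nu\sigma}$ and $\bar Z_1\gamma_{\nu\sigma}$ are negligible. Put
$$\varepsilon_\nu=\exp(-r_\nu^{-1/2}),\qquad a=\sum_{\nu,\sigma}\varepsilon_\nu\,\alpha_{\nu\sigma}\,S_\nu P_\sigma,\qquad A^1=(A_1^0+a,\ A_2^0).$$

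The amplitude $\varepsilon_\nu$ is small enough that $a$ extends smoothly and flatly across $\Sigma$. It is large enough that $\varepsilon_\nu^{-1}$ times a negligible family is still negligible.

The curvature
$$F(A^1)=F(A^0)-\bar Z_2a+[a,A_2^0]$$
is negligible. Fix $\kappa>0$ with $|F(A^1)|\le Ce^{-2\kappa/r}$.

**Step 4: an approximate right inverse of $\mathcal L_{A^1}$.** The operator $\sum\bar Z_jZ_j$ is a sub-Laplacian on $G$. It has a fundamental solution $\Gamma$, smooth off $0$ and homogeneous of degree $-8$ [F, Theorem 2.1].

Let $\omega\in C_c^\infty(Q(0,1))$ equal $1$ near $0$, and put $K_j^s=(\omega\circ\delta_{1/s})Z_j\Gamma$. With the convention $h*K(x)=\int h(y)K(y^{-1}x)\,dy$, we have
$$\sum_j\bar Z_j(h*K_j^s)=h+h*k^s,\qquad k^s=s^{-10}\,k\circ\delta_{1/s},\tag{12}$$
for a fixed $k\in C_c^\infty(Q(0,1))$.

Let $f$ be a continuous section of $\mathfrak g$ that vanishes for $r\ge R_1$ and has finite norm
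$$\|f\|=\sup e^{\kappa/r}|f|.$$
Write $E=\|f\|e^{-\kappa/r}$ and $s_\nu=r_\nu^7$. On $Q(x_\nu,2s_\nu)$, each of $r$, $E$ and $\exp(r^{-1/2})$ varies by a bounded factor. We use this freely below.

Define numbers $c_{\nu\sigma}=O(E(x_\nu))$ by
$$\int\varphi_\nu\,S_\nu^{-1}f=\mu_\nu^{10}\sum_\sigma c_{\nu\sigma}Y_\sigma.$$
Put
$$b=\sum_{\nu,\sigma}\varepsilon_\nu^{-1}c_{\nu\sigma}\,\gamma_{\nu\sigma}\,S_\nu P'_\sigma,\qquad f_\nu=\varphi_\nu f-\sum_\sigma c_{\nu\sigma}\,\alpha_{\nu\sigma}\gamma_{\nu\sigma}\,S_\nu Y_\sigma.$$
Disjointness of the supports and (11) give
$$f=[a,b]+\sum_\nu f_\nu,\qquad\int S_\nu^{-1}f_\nu=0.\tag{13}$$
So the commutator $[a,b]$ accounts for the local averages of $f$.

The section $f_\nu$ is supported in $4Q_\nu$, where $S_\nu$ oscillates by $O(\mu_\nu r_\nu^{-2})$. Hence
$$|f_\nu|\le Cr^{-4}E,\qquad\int|f_\nu|\le C\mu_\nu^{10}E(x_\nu),\qquad\Big|\int f_\nu\Big|\le Cr_\nu^6\mu_\nu^{10}E(x_\nu).\tag{14}$$

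Set
$$V_j=\sum_\nu f_\nu*K_j^{s_\nu},\qquad W=\sum_\nu f_\nu*k^{s_\nu}.$$
These sums are locally finite off $\Sigma$, and continuous. We claim that
$$|V_j|\le Cr^3E,\qquad|W|\le CrE.\tag{15}$$

The first bound follows from (14), bounded overlap, and $\int_{Q(0,s)}|Z_j\Gamma|\le Cs$.

For the second, the function $y\mapsto k^s(y^{-1}x)$ is $O(s^{-10})$ and has Lipschitz constant $O(s^{-11})$. Subtracting its value at $x_\nu$ and using (14), we find
$$|f_\nu*k^{s_\nu}|\le C\Big(\frac{\mu_\nu}{s_\nu}\Big)^{10}\Big(r_\nu^6+\frac{\mu_\nu}{s_\nu}\Big)E\le Cr^{11}E.$$
Since the $Q_\nu$ are disjoint, at most $Cr^{-10}$ of these terms are nonzero at any point. This proves (15).

Define a pair of sections of $\mathfrak g$, depending linearly on $f$, by
$$Tf=(T_1f,T_2f)=(-\Pi V_2,\ \Pi V_1+b).$$
By (12) and (13), in the sense of distributions,
$$\mathcal L_{A^1}Tf=f+\mathcal Ef,$$
where
$$\mathcal Ef=\Pi W+\sum_j\Big((\bar Z_j\Pi)V_j+[A^1_j,\Pi V_j]\Big)+\bar Z_1b+[A_1^0,b].$$
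The function $\mathcal Ef$ is continuous. It takes values in $\mathfrak g$ because $f$ and $\mathcal L_{A^1}Tf$ do.

The last two terms of $\mathcal Ef$ are $O(e^{-c/r}E)$, since $\bar Z_1\gamma_{\nu\sigma}$, $\bar Z_1S_\nu$ and $A_1^0$ are negligible. With (15), this gives
$$|\mathcal Ef|\le CrE,\qquad|Tf|\le C\exp(2r^{-1/2})\,E.\tag{16}$$

**Step 5: the nonlinear equation.** Let $R_0<R_1$. Let $0\le\chi_0(z)\le1$ be smooth, supported in $\{r<R_0\}$, and equal to $1$ on $\{r\le R_0/2\}$. Consider the equation
$$f=-\chi_0\Big(F(A^1)+\mathcal Ef+[T_1f,T_2f]\Big)\tag{17}$$
in the Banach space of Step 4. By (16) and the choice of $\kappa$, the constant, linear and bilinear terms on the right have norms at most
$$Ce^{-\kappa/R_0},\qquad CR_0,\qquad C\sup_{0<r<R_0}\exp\big(4r^{-1/2}-\kappa/r\big).$$
Here $C$ does not depend on $R_0$, so all three tend to $0$ with $R_0$.

For small $R_0$, the right side of (17) is therefore a contraction of the closed unit ball. Let $f$ be its fixed point. By (10),
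$$F(A^1+Tf)=0\quad\text{on }\{0<r<R_0/2\}.\tag{18}$$

**Step 6: regularity.** We show that $Tf$ is smooth and negligible. Let $S^p_d$ be the space with norm $\sum_{|I|\le d}\|X^Ih\|_{L^p}$, where $1<p<\infty$.

A distribution whose sub-Laplacian is locally in $S^p_d$ is locally in $S^p_{d+2}$ [F, Theorem 6.1]. Apply this to $h*\Gamma$, and use the closed graph theorem and left invariance. The kernel $K_j^s-Z_j\Gamma$ is smooth, and each of its derivatives is $O(s^{-C})$ on bounded sets. It follows that
$$\|h*K_j^s\|_{S^p_{d+1}}\le Cs^{-C}\|h\|_{S^p_d}\tag{19}$$
for $0<s<1$ and $h$ supported in a ball of radius $1$.

Let $\mathcal N_d$ be the class of matrix functions $h$ such that, for every $p\in(1,\infty)$, there are $c,C>0$ with
$$\|h\|_{S_d^p(Q(x,\,r(x)/2))}\le Ce^{-c/r(x)}\qquad\text{whenever }0<r(x)<\tfrac12.$$
By Hölder's inequality, $\mathcal N_d$ is closed under products. It is also closed under multiplication by moderate functions. The fixed point $f$ belongs to $\mathcal N_0$. The functions $b$ and $W$ are smooth and negligible, directly from their definitions.

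Suppose $f\in\mathcal N_d$. Then $\|f_\nu\|_{S_d^p}\le Ce^{-c/r_\nu}$. Only $O(r(x)^{-C})$ terms of $V_j$ meet $Q(x,r(x)/2)$, so (19) gives $V_j\in\mathcal N_{d+1}$. Hence $Tf$ and $\mathcal Ef$ belong to $\mathcal N_{d+1}$. By (17), so does $f$.

By induction, $Tf\in\mathcal N_d$ for every $d$. The Sobolev embedding on the balls $Q(x,r(x)/2)$ loses only powers of $r(x)$. So $Tf$ is smooth and negligible.

Thus $A=A^1+Tf$ extends smoothly to $U=\{r<R_0/2\}$ and is flat along $\Sigma$. It satisfies $(\bar Z_j+A_j)u=0$ by Step 1, and $F(A)=0$ by (18). ∎

**Proof of Theorem B.** Let $M=U\times\mathbb C^m$, and write points of $\mathbb C^m$ as row vectors $\zeta$. Let $T^{0,1}M$ be spanned by
$$\bar L_j=\bar Z_j+\sum_l(\zeta A_j)_l\,\partial_{\zeta_l}\quad(j=1,2),\qquad\partial_{\bar\zeta_1},\dots,\partial_{\bar\zeta_m}.$$
These fields and their conjugates are linearly independent. The displayed fields commute, because the coefficients of $\bar L_j$ are holomorphic in $\zeta$ and
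$$[\bar L_1,\bar L_2]=\sum_l\big(\zeta F(A)\big)_l\,\partial_{\zeta_l}=0.$$
So $M$ is a connected CR manifold of type $(m+2,3)$.

We have $HM=HG\oplus T\mathbb C^m$, and the projection to $G$ maps $T^{1,0}M$ onto $T^{1,0}G$. The Levi forms of $M$ are therefore the pullbacks of those of $G$. For each nonzero characteristic covector, the Levi form has one positive and one negative eigenvalue. Thus $M$ is pseudoconcave.

The function $\zeta u=\sum_l\zeta_lu_l$ is smooth and holomorphic in $\zeta$, and
$$\bar L_j(\zeta u)=\zeta(\bar Z_j+A_j)u=0.$$
So it is a CR function. It is flat along $\Sigma\times\mathbb C^m$. Since $u\ne0$ off $\Sigma$, it vanishes on no nonempty open set.

For $k>3$, take the product of $M$ with $k-3$ copies of the hypersurface $\{\operatorname{Im}w=|z_1|^2-|z_2|^2\}\subset\mathbb C^3$, and pull the function back. The Levi forms of a product are direct sums, so the product is pseudoconcave. ∎

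## References

[A] N. Aronszajn, *A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order*, J. Math. Pures Appl. 36 (1957), 235–249.

[AHNP] A. Altomani, C. D. Hill, M. Nacinovich, E. Porten, *Holomorphic extension from weakly pseudoconcave CR manifolds*, arXiv:0903.5318.

[B] H. Bahouri, *Non prolongement unique des solutions d'opérateurs « somme de carrés »*, Ann. Inst. Fourier 36 (1986), no. 4, 137–155.

[BP] A. Boggess, J. Polking, *Holomorphic extension of CR functions*, Duke Math. J. 49 (1982), 757–784.

[DN] L. De Carli, M. Nacinovich, *Unique continuation in abstract pseudoconcave CR manifolds*, Ann. Scuola Norm. Sup. Pisa (4) 27 (1998), 27–46.

[F] G. B. Folland, *Subelliptic estimates and function spaces on nilpotent Lie groups*, Ark. Mat. 13 (1975), 161–207.

[FS] G. B. Folland, E. M. Stein, *Estimates for the $\bar\partial_b$ complex and analysis on the Heisenberg group*, Comm. Pure Appl. Math. 27 (1974), 429–522.

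[HN1] C. D. Hill, M. Nacinovich, *A weak pseudoconcavity condition for abstract almost CR manifolds*, Invent. Math. 142 (2000), 251–283.

[HN2] C. D. Hill, M. Nacinovich, *Weak pseudoconcavity and the maximum modulus principle*, arXiv:0711.1548.

[JT] H. Jacobowitz, F. Treves, *Non-realizable CR structures*, Invent. Math. 66 (1982), 231–249.

[KN] J. J. Kohn, L. Nirenberg, *Non-coercive boundary value problems*, Comm. Pure Appl. Math. 18 (1965), 443–492.

[NP1] M. Nacinovich, E. Porten, *$C^\infty$-hypoellipticity and extension of CR functions*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 14 (2015), 677–703.

[NP2] M. Nacinovich, E. Porten, *Weak $q$-concavity conditions for CR manifolds*, Ann. Mat. Pura Appl. (2017), arXiv:1611.02553.

[R] J.-P. Rosay, *CR functions vanishing on open sets. (Almost) complex structures and Cohen's example*, Indag. Math. 9 (1998), 289–303.
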